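\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\reals{{\mathbb R}}
\def\integers{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\normal{{\sf N}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{A Short Proof of State Evolution for\\ General Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the state evolution theorem of Javanmard and Montanari for
approximate message passing (AMP) with matrix-valued iterates. We expand the orbit in an
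adapted orthonormal frame and take subsequential limits of the coefficients. After one law of
large numbers, the theorem reduces to a deterministic induction that inverts no Gram matrix
and perturbs no nonlinearity. Convergence is almost sure, test functions of every order are
allowed, and covariances may be singular.

The original statement omits a hypothesis on the Jacobians in the memory term, and we show by
an example that it is false as printed. We prove it under either one of two standard
conditions, and under no extra condition when the memory coefficients are deterministic.
\end{abstract}

\section{Introduction}

Approximate message passing algorithms \cite{DMM09} alternate multiplication by a dense random
matrix with a nonlinear map that acts row by row. In the symmetric case the iteration reads
\begin{equation}\label{eq:AMP}
x^{t+1}=A\,m^t-m^{t-1}B_t^{\sT},\qquad m^t=g_t(x^t)\,,
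\end{equation}
where $A$ is an $N\times N$ Gaussian symmetric matrix, $x^t\in\reals^{N\times q}$, and the
$q\times q$ matrix $B_t$ is the average Jacobian of $g_t$ over the rows. As $N\to\infty$ the
empirical law of the rows of $x^t$ becomes Gaussian, with a covariance given by a recursion
called \emph{state evolution}. Javanmard and Montanari \cite[Theorem 1]{JM13} formulated this
result for arbitrary fixed $q$, with side information and several classes of rows. That
generality covers rectangular matrices, generalized AMP and spatial coupling.

Earlier proofs fall into three groups.
\begin{description}
\item[Conditioning on the iterates.] The method of Bolthausen \cite{Bol14} and of Bayati and
Montanari \cite{BM11} regresses $m^t$ on $m^0,\dots,m^{t-1}$. One must then follow the joint
law of all iterates and keep their Gram matrix invertible. In \cite{JM13} this leads to an
induction over six statements, followed by a perturbation argument for degenerate instances.
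Berthier, Montanari and Nguyen \cite{BMN20} streamline the induction with an auxiliary
recursion, and also perturb. Feng, Venkataramanan, Rush and Samworth \cite{FVRS22} give a
detailed account for $q=1$.

\item[Orthonormal frames.] Applying Gram--Schmidt to the $m^t$ extracts independent Gaussian
vectors from $A$. The idea appears in \cite{Bol14} and in Lu's Householder dice \cite{Lu21},
and it underlies the finite-sample results of \cite{LW22,CLO24,Ree25,CSX26}. Two of these
papers are the closest to ours. Li and Wei \cite{LW22} write the iterate as a combination of
the Gaussian vectors with random coefficients. They bound the remainder by uniform
concentration, for $q=1$ and piecewise smooth nonlinearities. Reeves \cite{Ree25} gives the
simplest derivation we know. He couples the orbit to a comparison process built from the
Cholesky factor of the covariance across all times, and concludes by stability and
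concentration estimates. That covariance must be positive definite, and the memory
coefficients are deterministic.

\item[Methods without conditioning.] The moment method \cite{BLM15} and the leave-one-out
method \cite{BHX23} reach other matrix ensembles, through considerably longer arguments.
\end{description}

We start from the identity on which the second group rests. Lemma \ref{lem:frame} below is
essentially the coupling of \cite[Section 3.1]{Ree25}, applied along the true orbit as in
\cite{LW22}. The simplification lies in what follows. The coefficients of $m^t$ in an
orthonormal frame may be random and may fail to converge, but they are \emph{bounded}. We
therefore fix an outcome and pass to a subsequence along which they converge. The limit $R$
never has to be identified: Stein's lemma cancels the memory term for every $R$, and the law
of the next iterate depends only on $R^{\sT}R$. This has three consequences.
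\begin{enumerate}
\item Correlations between different times are never computed.
\item Singular covariances need no separate treatment.
\item The dependence between the coefficients and the Gaussian vectors is harmless. No
comparison process or uniform concentration bound enters the induction.
\end{enumerate}
The price is that we obtain no rate of convergence.

Section \ref{sec:main} states the theorem. Section \ref{sec:example} shows why the statement
in \cite{JM13} needs a correction, and is not used later. Sections
\ref{sec:defs}--\ref{sec:induction} contain the whole proof for test functions of quadratic
growth and almost everywhere continuous Jacobians. Section \ref{sec:moments} extends it to
test functions of higher order, and Section \ref{sec:rough} to discontinuous Jacobians.

\section{Main result}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. If
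$u,v$ are matrices with $N$ rows, then $u_i$ is the $i$-th row of $u$, read as a column
vector, and
\[
\<u,v\>=\frac1N\,u^{\sT}v\,,\qquad \|u\|=\frac{|u|}{\sqrt N}\,.
\]
Fix $q\ge1$. Each index $i\in[N]$ carries a \emph{mark} $w_i=(y_i,a_i)\in\reals^q\times[q]$,
and $C_a^N=\{i:a_i=a\}$ is the $a$-th class. For $t\ge0$, let $g_t(x,w)\in\reals^q$ be a
function of $x\in\reals^q$ and $w=(y,a)$ that is Lipschitz in $(x,y)$ for each $a$. Let
$J_t(x,w)$ be a bounded Borel function equal to the Jacobian $\partial g_t/\partial x$
wherever that exists. Neither function depends on $N$.

\begin{definition}
Let $A=G+G^{\sT}$, where the entries of $G\in\reals^{N\times N}$ are independent
$\normal(0,1/(2N))$. Given deterministic marks and a deterministic
$x^0\in\reals^{N\times q}$, the \emph{AMP orbit} is generated by \eqref{eq:AMP} with
$m^{-1}=0$ and
\[
m_i^t=g_t(x_i^t,w_i)\,,\qquad B_t=\frac1N\sum_{i=1}^NJ_t(x_i^t,w_i)\,.
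\]
\end{definition}

\subsection{State evolution}

We now let $N\to\infty$. The joint law of the matrices $A$ for different $N$ is arbitrary.

\begin{definition}\label{def:conv}
The sequence of instances is \emph{converging of order $k\ge2$} if the following hold.
\begin{enumerate}
\item For each $a$, $|C_a^N|/N\to c_a>0$.
\item For each $a$, the empirical law of $(y_i)_{i\in C_a^N}$ converges weakly to a law $P_a$,
and its absolute moment of order $2k-2$ converges to that of $P_a$, which is finite.
\item $\<m^0,m^0\>$ converges to a matrix $\Sigma^1$, and $N^{-1}\sum_i|m_i^0|^{2k-2}$ is
bounded.
\end{enumerate}
\end{definition}

All of this is assumed in \cite{JM13}. (The requirements that $m^0$ be deterministic and
satisfy the moment bound are stated in Section 4.1 there.) That paper also takes $\Sigma^1$
positive definite.

Let $W=(Y,a)$ be a random mark whose class is $a$ with probability $c_a$, and with $Y\sim P_a$
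given the class. State evolution is the recursion
\begin{equation}\label{eq:SE}
\Sigma^{t+1}=\E\big\{g_t(Z^t,W)\,g_t(Z^t,W)^{\sT}\big\}\,,\qquad
Z^t\sim\normal(0,\Sigma^t)\ \text{ independent of }W.
\end{equation}

Since $J_t$ is only measurable, weak convergence of the rows of $x^t$ does not by itself
control $B_t$. Either of the following conditions does.

\begin{definition}\label{def:reg}
A time $t\ge1$ is \emph{regular} if at least one of the following holds.
\begin{itemize}
\item[{\rm(C)}] The map $(x,w)\mapsto J_t(x,w)\Sigma^t$ is almost surely continuous at the
point $(Z^t,W)$.
\item[{\rm(N)}] $\Sigma^1$ is positive definite and, for each $1\le s<t$ and each nonzero
$\gamma\in\reals^q$, the function $x\mapsto\gamma^{\sT}g_s(x,W)$ is non-constant with positive
probability.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:SE}
Consider a converging sequence of order $k\ge2$. Let $T\ge1$, and suppose that the times
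$1,\dots,T-1$ are regular. Then almost surely, for each $a\in[q]$ and each continuous $\psi$
with $|\psi(x,y)|\le C(1+|x|^k+|y|^k)$,
\[
\lim_{N\to\infty}\frac1{|C_a^N|}\sum_{i\in C_a^N}\psi(x_i^T,y_i)=\E\{\psi(Z^T,Y_a)\}\,,
\]
where $Y_a\sim P_a$ is independent of $Z^T$. In particular, this holds for every
pseudo-Lipschitz $\psi$ of order $k$.

The same conclusion holds with no regularity assumption if each $B_t$ in \eqref{eq:AMP} is
replaced by a fixed solution $\bar B_t$ of $\bar B_t\Sigma^t=\E\{g_t(Z^t,W)(Z^t)^{\sT}\}$.
\end{theorem}

\begin{remark}
Regularity is not listed in \cite{JM13}, but the proof there relies on continuity of the
Jacobian: part $(d)$ of its main lemma deduces the convergence of averaged Jacobians from weak
convergence. For $q=1$, conditions (N) and (C) correspond to assumptions (A4) and (A5) of
\cite{FVRS22}, where (A5) is always imposed and (A4) is added for orders above two. Here
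either one suffices, at every order. Proposition \ref{prop:example} shows that they cannot
both be dropped.
\end{remark}

\begin{remark}
Random marks and initial conditions are covered by conditioning, provided they are independent
of $A$ and satisfy Definition \ref{def:conv} almost surely.
\end{remark}

\section{Failure of state evolution without regularity}\label{sec:example}

\begin{proposition}\label{prop:example}
There is a sequence with $q=1$, converging of every order, for which
$\Sigma^1=\Sigma^2=\Sigma^3=1$ but $N^{-1}\sum_ix_i^3\to-1$ almost surely. Almost surely, all
derivatives evaluated along its orbit exist.
\end{proposition}

\begin{proof}
The idea is to store one bit of each $x_i^1$ in the digits of $B_1$. For $i\in[N]$ put
\[
y_i=2^{-N^2-i},\qquad \delta=\big(2N\,8^N\,2^{N^2+N}\big)^{-1},\qquad
x_i^0=1+\tfrac12N\delta\,8^i .
\]
Let $\Lambda(u)={\rm dist}(u,2\integers)$. Let $\Theta$ be smooth and $2$-periodic, with
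$|\Theta|\le1$ and $\Theta(u)=u$ for $|u|\le2/3$. The number $y_i$ determines both $N$ and
$i$, so we may set $g_0(x,y)=x$,
\[
g_1(x,y_i)=x_i^0+8^{-i}\delta\,\Lambda(x/\delta)\,,\qquad
g_2(x,y_i)=1+\delta\,\Theta(x/\delta)\,,
\]
and $g_1(x,0)=g_2(x,0)=1$. Where defined, $g_1$ and $g_2$ are uniformly Lipschitz in $x$ and
satisfy $|g_t(x,y)-1|\le y$. Two distinct values $y,y'$ that occur satisfy
$y+y'\le3|y-y'|$. Hence $g_1,g_2$ are jointly Lipschitz, and extend to Lipschitz functions on
$\reals^2$. Since $Y=0$, we have $\Sigma^1=\Sigma^2=\Sigma^3=1$.

Almost surely no $x_i^1/\delta$ is an integer. Let $s_i=\Lambda'(x_i^1/\delta)\in\{\pm1\}$, so
that $x_i^1/\delta-s_i/2$ is within $1/2$ of $2\integers$. Now $B_1=N^{-1}\sum_j8^{-j}s_j$,
and $B_1/\delta$ is an even integer. Therefore
\[
\frac{B_1m_i^0}{\delta}=\frac{B_1}{\delta}+\frac12\sum_{j=1}^N8^{i-j}s_j\ \in\
2\integers+\frac{s_i}2+\Big[-\frac1{14},\frac1{14}\Big].
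\]
In $x^2=x^1-B_1m^0+A(m^1-m^0)$, the last term has entries at most
$\delta\max_{i,j}|A_{ij}|=o(\delta)$ in absolute value. So for large $N$ every $x_i^2/\delta$
is within $2/3$ of $2\integers$, and $B_2=1$. Then $x^3=Am^2-m^1$, and the average of its
entries is $N^{-1}\sum_{i,j}A_{ij}-1+o(1)\to-1$.
\end{proof}

The definition in \cite{JM13} formally asks for $c_a<1$, hence for $q\ge2$. To comply, take
the two halves of $[N]$ as classes, and append a second coordinate that starts from $(-1)^i$
and on which every $g_t$ is the identity. The first coordinate is unaffected.

\section{Proof of Theorem \ref{thm:SE}}\label{sec:proof}

\subsection{Definitions and notations}\label{sec:defs}

We write $(u,w)\Rightarrow(u_\infty,W)$ if the empirical law of $(u_i,w_i)_{i\le N}$ converges
to the law of $(u_\infty,W)$ weakly and with second moments. This relation survives a fixed
linear map of the rows of $u$, and a perturbation of $u$ that vanishes in $\|\cdot\|$. It
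implies convergence of the average of any function of quadratic growth that is almost surely
continuous at the limit. (This is fact (F1); facts (F1)--(F4) are in Appendix \ref{app}.)

Let $K=qT$ and $N\ge K$. Apply Gram--Schmidt to the $K$ columns of $m^0,\dots,m^{T-1}$, in
this order, to get orthonormal vectors $e_1,\dots,e_K$. Whenever a column lies in the span of
the vectors already built, use instead the first coordinate vector outside that span. By
induction on \eqref{eq:AMP}, $x^t$ and $m^t$ are measurable functions of
$Ae_1,\dots,Ae_{tq}$. So $e_j$ is a measurable function of $Ae_1,\dots,Ae_{j-1}$.

Let $P_j$ be the orthogonal projector onto the span of $e_1,\dots,e_j$, and put $Q_j=\id-P_j$
and $H=\sqrt NA$. Take $\eta_1,\dots,\eta_K\sim\normal(0,\id_N)$, independent of each other
and of $A$, and define
\[
\xi_j=Q_jHe_j+P_j\eta_j\,,\qquad \Xi=[\xi_1|\cdots|\xi_K]\,,\qquad
U=\sqrt N\,[e_1|\cdots|e_K]\,.
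\]
Thus $\<U,U\>=\id_K$, and $m^t=U\<U,m^t\>$ for $t<T$. Throughout,
$\zeta\sim\normal(0,\id_K)$ is independent of $W$.

\begin{lemma}\label{lem:frame}
The entries of $\Xi$ are independent standard Gaussians, and there is a random $K\times K$
matrix $D$ such that
\begin{equation}\label{eq:identity}
AU=\Xi+U\<\Xi,U\>+UD\,.
\end{equation}
Almost surely,
\begin{equation}\label{eq:LLN}
D\to0\,,\qquad \<\Xi,m^0\>\to0\,,\qquad (\Xi,w)\Rightarrow(\zeta,W)\,.
\end{equation}
\end{lemma}

\begin{proof}
Call a random symmetric operator a GOE if, in one and hence in every orthonormal basis, its
entries on and above the diagonal are independent, with laws $\normal(0,2)$ and
$\normal(0,1)$ respectively. Let $\cF_j=\sigma(He_l,\eta_l:l\le j)$. We claim that
\begin{equation}\label{eq:GOE}
\text{given $\cF_j$, the operator $Q_jHQ_j$ is a GOE on the range of $Q_j$.}
\end{equation}
This holds for $j=0$. Assume it for $j-1$, condition on $\cF_{j-1}$, and take an orthonormal
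basis of the range of $Q_{j-1}$ that starts with $e_j$. The corner
$\theta_j=e_j^{\sT}He_j$, the rest $Q_jHe_j$ of the first column, and the block $Q_jHQ_j$ are
independent, with laws $\normal(0,2)$, $\normal(0,Q_j)$ and GOE. For $l<j$, symmetry gives
$e_l^{\sT}He_j=e_j^{\sT}He_l=\xi_l^{\sT}e_j$. Hence
\begin{equation}\label{eq:column}
He_j=Q_jHe_j+\theta_je_j+\sum_{l<j}(\xi_l^{\sT}e_j)\,e_l\,.
\end{equation}
So $\cF_j$ adds to $\cF_{j-1}$ only $\theta_j$, $Q_jHe_j$ and $\eta_j$, which proves
\eqref{eq:GOE}. Moreover $\xi_j$ is $\cF_j$-measurable, with law $\normal(0,\id_N)$ given
$\cF_{j-1}$. This proves the first assertion.

For $l\ge j$ we have $\xi_l^{\sT}e_j=\eta_l^{\sT}e_j$. Thus \eqref{eq:column} is the $j$-th
column of \eqref{eq:identity}, with
\[
\sqrt N\,D_{lj}=\theta_j\,{\bf 1}_{l=j}-\eta_j^{\sT}e_l\,{\bf 1}_{l\le j}
-\eta_l^{\sT}e_j\,{\bf 1}_{l\ge j}\,.
\]
The frame depends only on $A$, so each $\eta_j^{\sT}e_l$ is standard Gaussian. The entries of
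$D$ and of $\<\Xi,m^0\>$, and the number $\|\Xi\|^2-K$, have fourth moments $O(N^{-2})$. By
Borel--Cantelli they tend to zero almost surely. For bounded continuous $\phi$, Hoeffding's
inequality shows that $N^{-1}\sum_i\phi(\Xi_i,w_i)$ is almost surely within $o(1)$ of its
mean. That mean tends to $\E\phi(\zeta,W)$ by Definition \ref{def:conv}. Countably many $\phi$
determine weak convergence, and the second moments of the marks converge, so \eqref{eq:LLN}
follows.
\end{proof}

\subsection{Main technical lemmas}

\begin{lemma}\label{lem:main}
Under the hypotheses of Theorem \ref{thm:SE}, the following holds almost surely. Every
sequence of dimensions $N\to\infty$ has a subsequence along which, for some $K\times q$
matrices $R_1,\dots,R_T$ and each $1\le t\le T$,
\begin{equation}
\<U,m^{t-1}\>\to R_t\,,\qquad R_t^{\sT}R_t=\Sigma^t\,,\qquad \|x^t-\Xi R_t\|\to0\,.
\tag{$\cH_t$}
\end{equation}
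\end{lemma}

The matrices $R_t$ may depend on the outcome and on the subsequence. Together with
\eqref{eq:LLN}, property $\cH_t$ gives
\begin{equation}\label{eq:joint}
(\Xi,x^t,w)\Rightarrow(\zeta,Z^t,W)\,,\qquad\text{where }\
Z^t=R_t^{\sT}\zeta\sim\normal(0,\Sigma^t)\,.
\end{equation}
The second lemma is needed only when $k>2$. It uses nothing about the matrices $B_t$ except
that they are bounded.

\begin{lemma}\label{lem:moments}
Let $p=2k-2$. Almost surely, $N^{-1}\sum_i|x_i^T|^p$ is bounded.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:SE}}

Fix an outcome for which \eqref{eq:LLN} and both lemmas hold. By \eqref{eq:joint}, every
sequence of dimensions has a subsequence along which $(x^T,w)\Rightarrow(Z^T,W)$. The limit
law is always the same, so the whole sequence converges. The function
$\psi(x,y){\bf 1}\{\text{class}=a\}$ is continuous. It is uniformly integrable under the
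empirical laws: for $k=2$ because second moments converge, and for $k>2$ by Lemma
\ref{lem:moments} and Definition \ref{def:conv}, since $p>k$. Its average therefore tends to
$c_a\E\{\psi(Z^T,Y_a)\}$. Dividing by $|C_a^N|/N$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:induction}

Fix an outcome satisfying \eqref{eq:LLN}; the argument is now deterministic. For $0\le t<T$,
multiply \eqref{eq:identity} on the right by $\<U,m^t\>$ and subtract the memory term. This
gives
\begin{equation}\label{eq:step}
x^{t+1}=\Xi\<U,m^t\>+U\big(\Delta_t+D\<U,m^t\>\big)\,,\qquad
\Delta_t=\<\Xi,m^t\>-\<U,m^{t-1}\>B_t^{\sT}.
\end{equation}
Suppose that $\cH_1,\dots,\cH_t$ hold along a subsequence. It is enough to show that, along it,
\begin{equation}\label{eq:goal}
\<m^t,m^t\>\to\Sigma^{t+1}\qquad\text{and}\qquad\Delta_t\to0\,.
\end{equation}
Indeed, $\<U,m^t\>^{\sT}\<U,m^t\>=\<m^t,m^t\>$, so $\<U,m^t\>$ is then bounded. Along a further
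subsequence it converges to some $R_{t+1}$ with $R_{t+1}^{\sT}R_{t+1}=\Sigma^{t+1}$. Since
$\|\Xi\|$ and $\|U\|$ are bounded, \eqref{eq:step} yields $\cH_{t+1}$.

\subsubsection{Induction basis}

For $t=0$ we have $\Delta_0=\<\Xi,m^0\>$. So \eqref{eq:goal} is contained in Definition
\ref{def:conv} and \eqref{eq:LLN}.

\subsubsection{Induction step}

Let $t\ge1$. As $g_t$ is Lipschitz, \eqref{eq:joint} and \eqref{eq:SE} give
\begin{equation}\label{eq:limits}
\<m^t,m^t\>\to\Sigma^{t+1},\qquad \<\Xi,m^t\>\to\E\{\zeta\,g_t(Z^t,W)^{\sT}\}\,.
\end{equation}
It remains to see that $R_tB_t^{\sT}$ has the same limit as $\<\Xi,m^t\>$. The matrices $R_t$
and $\Sigma^t$ have the same kernel, so $R_t=M\Sigma^t$ for some matrix $M$.

Under (C), the bounded function $R_tJ_t^{\sT}=M(J_t\Sigma^t)^{\sT}$ is almost surely continuous
at $(Z^t,W)$. By \eqref{eq:joint} and Stein's lemma (F2), applied given $W$,
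\[
R_tB_t^{\sT}\to\E\{R_tJ_t(Z^t,W)^{\sT}\}=\E\{\zeta\,g_t(Z^t,W)^{\sT}\}\,.
\]

For the deterministic coefficients, note that the centered Gaussian vector $\zeta-MZ^t$ is
uncorrelated with $Z^t$, hence independent of $(Z^t,W)$. So the last expectation equals
$M\,\E\{Z^tg_t(Z^t,W)^{\sT}\}=M\Sigma^t\bar B_t^{\sT}=R_t\bar B_t^{\sT}$.

In both cases $\Delta_t\to0$. For times that satisfy (N), this is shown in Section
\ref{sec:rough}. \qed

\subsection{Proof of Lemma \ref{lem:moments}}\label{sec:moments}

With the memory coefficients frozen, the orbit is a Lipschitz function of the matrix, as in
\cite[Section 3]{CL21}. Concentration then bounds the fluctuations of each row, and exchanging
two rows bounds its mean. Below, $N$ is large, and the constants $C,c>0$ do not depend on $N$,
$b$, $i$ or $j$.

Let $\bar A$ be the Euclidean projection of $A$ onto the convex set of symmetric matrices of
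operator norm at most $3$. The map $A\mapsto\bar A$ is $1$-Lipschitz and commutes with
permutations of the indices. By (F3), almost surely $\bar A=A$ for large $N$. Fix a ball that
contains all possible values of $(B_1,\dots,B_{T-1})$. For $b$ in this ball, let
$X=X(A,b,d)$ be the $T$-th iterate computed with the matrix $\bar A$, the coefficients $b$,
and the data $d=[y|m^0]\in\reals^{N\times2q}$. Since $|d|\le C\sqrt N$, induction on
\eqref{eq:AMP} gives $|X|\le C\sqrt N$ and
\begin{equation}\label{eq:lip}
|X(A,b,d)-X(A',b',d')|\le C\big(\sqrt N|A-A'|+\sqrt N|b-b'|+|d-d'|\big)
\end{equation}
whenever $|d'|=|d|$. In particular, $X$ is a $C$-Lipschitz function of the standard Gaussian
array $\sqrt{2N}\,G$.

Fix $b$, and let $\Pi$ transpose two indices $i,j$ of the same class. Then
$X(\Pi A\Pi,b,\Pi d)=\Pi X$, and $\Pi A\Pi$ has the law of $A$. So
$\E X(A,b,\Pi d)=\Pi\,\E X$, and \eqref{eq:lip} gives
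\[
|\E X_i-\E X_j|\le C|d_i-d_j|\,.
\]
Average over $j$ in the class of $i$, which has at least $cN$ elements. As
$|\E X|+|d|\le C\sqrt N$, we obtain $|\E X_i|\le C(1+|d_i|)$. By (F3),
$\E|X_i-\E X_i|^p\le C$. Since $\sum_i|d_i|^p\le CN$, the norm
$|X|_p=(\sum_i|X_i|^p)^{1/p}$ has mean at most $CN^{1/p}$.

We have $|\cdot|_p\le|\cdot|$, so (F3) applies to $|X|_p$ as well:
\[
\prob\big\{|X|_p>(C+1)N^{1/p}\big\}\le\exp(-cN^{2/p})\,.
\]
The ball has an $N^{-1/2}$-net of size polynomial in $N$, and by \eqref{eq:lip} moving $b$ to
the net changes $|X|_p$ by at most $C$. A union bound and Borel--Cantelli give
$\sup_b|X|_p=O(N^{1/p})$ almost surely. Now take $b=(B_1,\dots,B_{T-1})$. \qed

\subsection{Discontinuous Jacobians}\label{sec:rough}

It remains to prove that $\Delta_t\to0$ under (N). In this case each iterate contains fresh
Gaussian noise in every direction, and we can integrate by parts at finite $N$.

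Split $U$ and $\Xi$ into $T$ blocks $U^{(s)},\Xi^{(s)}$ of $q$ columns, and split $\zeta$
likewise. Put $\Gamma_s=\<U^{(s)},m^{s-1}\>$ and $\cG_s=\cF_{(s-1)q}$. The columns of
$m^{s-1}$ lie in the span of $U^{(1)},\dots,U^{(s)}$. These blocks are $\cG_s$-measurable, as
are $x^r$, $AU^{(r)}$ and $\Xi^{(r)}$ for $r<s$. The block $\Xi^{(s)}$ is independent of
$\cG_s$.

\begin{lemma}\label{lem:rough}
Almost surely, the following hold for each $1\le s<T$.
\begin{itemize}
\item[$(a)$] $\<\Xi^{(s)},m^s\>-\Gamma_sB_s^{\sT}\to0$ along any sequence of dimensions on
which $\Gamma_s$ is invertible and $|\Gamma_s|+\|m^s\|$ is bounded.
\item[$(b)$] Let $R$ be any $K\times q$ matrix that vanishes below row $sq$. Let $h(\zeta,w)$
be $g_s(R^{\sT}\zeta,w)$ minus its expectation over $\zeta^{(s)}$, and let $v_i=h(\Xi_i,w_i)$.
Then $\<U^{(r)},v\>\to0$ for $r\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Write $Q=Q_{sq}$, and condition on $\cG_s$ and on $\<U^{(s)},AU^{(s)}\>$. By symmetry of
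$A$, this fixes $(\id-Q)AU^{(s)}$. By \eqref{eq:GOE}, $V=QAU^{(s)}=Q\Xi^{(s)}$ remains a
standard Gaussian vector in the space $\{V\in\reals^{N\times q}:QV=V\}$. Hence
$x^s=\mu+V\Gamma_s$ with $\mu$ fixed.

Fix an integer $\ell$, and work on the $\cG_s$-measurable event that $\Gamma_s$ is invertible
and $|\Gamma_s|\le\ell$. Let $S$ be a $q\times q$ matrix with one entry $1$ and the others
$0$. The map $F(V)=Qm^sS$ is $L$-Lipschitz with $L$ independent of $N$, and
\begin{align*}
V\cdot F&=N\tr\big(\<V,m^s\>S\big)\,,\\
\dvg F&=\sum_iQ_{ii}\tr\big(\Gamma_sJ_s(x_i^s,w_i)^{\sT}S\big)
=N\tr\big(\Gamma_sB_s^{\sT}S\big)+O(1)\,.
\end{align*}
The chain rule is valid almost surely, because $x_i^s$ has a density if $Q_{ii}>0$ and is
constant otherwise. The last equality uses $\sum_i(1-Q_{ii})=sq$. Apply (F4) with
$\eps=\pm N^{-1/2}$, followed by Markov's inequality. For large $N$, outside an event of
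probability at most $2N^{-2}$,
\[
|\dvg F-V\cdot F|\le\sqrt N\,\big(2\log N+\|m^s\|^2+qL^2\big)\,.
\]
Finally, $\|\Xi^{(s)}-V\|^2=\sum_{r\le s}|\<U^{(r)},\Xi^{(s)}\>|^2\to0$ almost surely, since
these matrices have $\normal(0,1/N)$ entries. Borel--Cantelli, for each $S$ and $\ell$, gives
the claim.

$(b)$ Given $\cG_s$, the matrix $\<U^{(r)},v\>$ is a centered, $O(N^{-1/2})$-Lipschitz function
of $\Xi^{(s)}$. By (F3), almost surely the claim holds for all rational $R$. It extends to all
$R$, because replacing $R$ by $R'$ moves $v$ by at most $C|R-R'|(1+\|\Xi\|)$ in $\|\cdot\|$.
\end{proof}

Return to the induction step, for an outcome that also satisfies Lemma \ref{lem:rough}, and
assume (N) at time $t$. For $s\le t$, $\Gamma_s$ converges to the $s$-th block
$\bar\Gamma_s$ of $R_s$. We first show that these blocks are invertible. For $s=1$ we have
$\bar\Gamma_1^{\sT}\bar\Gamma_1=\Sigma^1$. Suppose that $\bar\Gamma_s$ is invertible and
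$s<t$, and take $R=R_s$ in $(b)$. Expanding $m^s$ in the frame and using \eqref{eq:joint},
\[
\Gamma_{s+1}^{\sT}\<U^{(s+1)},v\>+o(1)=\<m^s,v\>\to\E\{g_s\,h^{\sT}\}=\E\{h\,h^{\sT}\}\,.
\]
The limit is positive definite. Indeed, $R_s^{\sT}\zeta$ sweeps all of $\reals^q$ as
$\zeta^{(s)}$ varies. So if $\gamma^{\sT}h=0$ almost surely, then
$\gamma^{\sT}g_s(\,\cdot\,,W)$ is almost surely constant, and $\gamma=0$ by (N). As
$\<U^{(s+1)},v\>$ is bounded, taking determinants shows that $\bar\Gamma_{s+1}$ is invertible.

In particular $\Sigma^t\succeq\bar\Gamma_t^{\sT}\bar\Gamma_t$ is invertible. By
\eqref{eq:limits} and (F2), $\<\Xi,m^t\>\to R_t\,\E\{J_t(Z^t,W)\}^{\sT}$. Comparing the $t$-th
block of this limit with $(a)$ gives $B_t\to\E\{J_t(Z^t,W)\}$. Hence $\Delta_t\to0$. \qed

\appendix
\section{Reference probability results}\label{app}

\begin{description}
\item[(F1) Convergence of integrals] \cite[Sections 2--3]{Bil99}. Let $\mu_N\to\mu$ weakly on
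$\reals^n$, and let $\phi$ be Borel, $\mu$-almost everywhere continuous, and uniformly
integrable under the $\mu_N$. Then $\int\phi\,{\rm d}\mu_N\to\int\phi\,{\rm d}\mu$. Suppose
$|\phi(z)|\le C(1+|z|^r)$. Then $\phi$ is uniformly integrable if the $r$-th absolute moments
of $\mu_N$ converge to the finite one of $\mu$, or if a moment of higher order stays bounded.

\item[(F2) Stein's lemma.] Let $g:\reals^q\to\reals^q$ be Lipschitz, and let $J$ be a bounded
Borel version of its Jacobian. Let $R\in\reals^{K\times q}$, $\zeta\sim\normal(0,\id_K)$ and
$Z=R^{\sT}\zeta$. If $R^{\sT}R$ is invertible, or if $RJ^{\sT}$ is almost surely continuous at
$Z$, then
\[
\E\{\zeta\,g(Z)^{\sT}\}=\E\{RJ(Z)^{\sT}\}\,.
\]
For smooth $g$ this is Gaussian integration by parts. In general, mollify $g$. The
mollifications of $RJ^{\sT}$ converge boundedly to it, both almost everywhere and at each of
its continuity points.

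\item[(F3) Gaussian concentration] \cite{DS01}. If $V$ is a standard Gaussian vector and
$\phi$ is real-valued and $L$-Lipschitz, then
$\prob\{\phi(V)>\E\phi(V)+u\}\le e^{-u^2/(2L^2)}$ for $u\ge0$. Also,
$\prob\{\|A\|_{\rm op}>3\}\le2e^{-N/4}$.

\item[(F4) Change of variables.] Let $V\sim\normal(0,\id_n)$, let $F:\reals^n\to\reals^n$ be
$L$-Lipschitz, and let $|\eps|L\le1/2$. Then
\[
\E\exp\Big\{\eps\big(\dvg F(V)-V\cdot F(V)\big)-\eps^2\big(\tfrac12|F(V)|^2+nL^2\big)\Big\}\le1\,.
\]
Indeed, $z\mapsto z+\eps F(z)$ is a bi-Lipschitz bijection of $\reals^n$. Substituting it in
the Gaussian integral gives
$\E\{\det(\id+\eps\nabla F)\exp(-\eps V\cdot F-\eps^2|F|^2/2)\}=1$, which is the
finite-dimensional form of Ramer's formula \cite{Ram74}. Now apply
$\log|1+\lambda|\ge{\rm Re}\,\lambda-|\lambda|^2$, valid for $|\lambda|\le1/2$, to the
eigenvalues of $\eps\nabla F$.
\end{description}

\end{document}
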